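# A Lefschetz formula for non-compact arithmetic quotients of higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deitmar's Lefschetz formula expands the distribution of closed geodesics of a compact locally symmetric space as a sum of exponentials on a Weyl chamber. We extend it to congruence quotients of arbitrary $\mathbb Q$-rank. The chamber must be cut into cells by finitely many explicit hyperplanes. On each cell the whole Eisenstein contribution is a convergent sum of exponentials, with rational multiplicities of bounded denominator. Cutting is necessary: Deitmar's conjectural formula for finite volume fails for every congruence subgroup of $SL_n(\mathbb Z)$, $n\ge3$.

## 1. Introduction

### Previous results

Let $G$ be a connected semisimple Lie group with finite centre. Let $P=MAN$ be a proper parabolic subgroup such that $M$ has a compact Cartan subgroup $B\subset K_M$. Let $\mathfrak a^-\subset\mathfrak a$ be the open chamber on which the roots of $\mathfrak n$ are negative, and put $\hat\varphi(\mu)=\int_{\mathfrak a}\varphi(Y)e^{\mu(Y)}dY$.

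Fix a lattice $\Gamma$, a finite-dimensional unitary representation $\omega$ of $\Gamma$, and a virtual representation $\tau$ of $K_M$. For a representation $\pi$ of finite length put
$$m_\mu(\pi,\tau)=\sum_{p,q}(-1)^{p+q}\dim\big(H_q(\mathfrak n,\pi_K)^{\mu+2\rho_P}\otimes\wedge^p\mathfrak p_M\otimes\tau\big)^{K_M}.$$
For $\gamma\in\Gamma$ conjugate to $a_\gamma b_\gamma\in\exp(\mathfrak a^-)B$ put
$$c_\gamma=v_\gamma\,\frac{\operatorname{tr}\omega(\gamma)\operatorname{tr}\tau(b_\gamma)}{\det(1-a_\gamma b_\gamma|\mathfrak n)}.$$
Here $v_\gamma$ is the covolume of $\Gamma_\gamma$ in $G_\gamma\cong A\times M_{b_\gamma}$, with the Euler–Poincaré measure on the second factor. It is written $\lambda_\gamma\chi_r(\Gamma_\gamma)$ in [D1]. Up to Poincaré duality and the convention for dualizing $\tau$, these are the Lefschetz numbers of [D1].

For **cocompact** $\Gamma$, and under an orientation hypothesis, Deitmar [D1] proved
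$$\sum_{[\gamma]}c_\gamma\,\varphi(\log a_\gamma)=\sum_{\mu\in\mathfrak a_{\mathbb C}^*}m(\mu)\hat\varphi(\mu)\tag{1}$$
on $\mathfrak a^-$, with $m(\mu)=\sum_\pi N_{\Gamma,\omega}(\pi)m_\mu(\pi,\tau)$. The rank one case is due to Juhl. Non-unitary $\omega$ are treated in [D3], again for cocompact $\Gamma$.

Deitmar conjectured that (1) holds on $\mathfrak a^-$ for every lattice, after an integer-valued correction of $m$ ([D2, §3], [DGS, Conjecture 5.4]). He proved this for $PSL_2(\mathbb R)$. Related non-compact results are the continuation of Selberg zeta functions in real rank one [GW] and for Hilbert modular surfaces [Go], and prime geodesic asymptotics for $SL_3(\mathbb Z)$ [DH, DGS]. I know of no formula (1) for an irreducible lattice of $\mathbb Q$-rank at least two.

### New results

Let $\mathbf G$ be a simply connected semisimple $\mathbb Q$-group, none of whose $\mathbb Q$-simple factors has compact real points, and let $G=\mathbf G(\mathbb R)$. Fix a maximal compact subgroup $K\cdot\mathbf K_f$ of $\mathbf G(\mathbb A)$ that is admissible in Arthur's sense. Let $\Gamma=\mathbf G(\mathbb Q)\cap K_f$ with $K_f\subset\mathbf K_f$ open, and let $\omega$ come from a continuous representation of $K_f$.

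For a maximal proper $\mathbb Q$-parabolic $R$, let $e^{\chi_R}$ be the square of the determinant on its nilradical. Let $\mathcal X$ be the union of the complex Weyl orbits of the weights $\chi_R$, viewed as weights of $AB$. Let $\mathcal X_0\subset\mathcal X$ consist of those vanishing on $\mathfrak a$. Put
$$\eta_0=\prod_{\chi\in\mathcal X_0}(1-e^\chi),\qquad \eta_1=\prod_{\chi\in\mathcal X\setminus\mathcal X_0}(1-e^\chi),\qquad\eta=\eta_0\eta_1,\qquad \ell=\operatorname{rk}_{\mathbb Q}\mathbf G+2.$$
Then $\eta$ is a virtual character of $G$, and $\eta_0,\eta_1$ are virtual characters of $MA$.

A **cell** of $\mathfrak a^-$ is a component of the complement of the hyperplanes $\ker\chi$, $\chi\in\mathcal X\setminus\mathcal X_0$. For $SL_n$ these hyperplanes have the form $\sum_{i\in I}y_i=0$. We assume
$$\tau=\tau'\otimes\eta_0^{\ell}\quad\text{for some virtual representation }\tau'.\tag{2}$$
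This is **no restriction** when $\mathcal X_0=\emptyset$. That happens, for example:

- when $G$ is split and $P$ is minimal;
- for $SL_n/\mathbb Q$ when $P$ has a block of size one;
- for all $P$ in the Hilbert modular case.

In (1) we sum over the classes with $\eta(\gamma)\ne0$. If $\log a_\gamma$ lies in a cell, any omitted class has $\operatorname{tr}\tau(b_\gamma)=0$. Let $N_{\Gamma,\omega}(\pi)$ be the multiplicity in the discrete spectrum.

**Theorem A.** *There is an integer $d\geq1$, depending only on $\mathbf G$, with the following property. Assume (2). For each cell $\mathcal C$ there is a function $e_{\mathcal C}:\mathfrak a^*_{\mathbb C}\to d^{-1}\mathbb Z$ such that (1) holds for all $\varphi\in C_c^\infty(\mathcal C)$ with*
$$m(\mu)=m_{\mathcal C}(\mu):=\sum_{\pi\in\hat G}N_{\Gamma,\omega}(\pi)m_\mu(\pi,\tau)+e_{\mathcal C}(\mu).$$
*For some $C$, we have $\sum_{|\mu|\le t}|m_{\mathcal C}(\mu)|\ll(1+t)^C$, and $\operatorname{Re}\mu(Y)\le C|Y|$ on $\mathcal C$ whenever $m_{\mathcal C}(\mu)\ne0$. Thus (1) converges absolutely. No other rational-valued function of bounded denominator gives an absolutely convergent formula (1) on $\mathcal C$. If $\Gamma$ is cocompact, then $\mathcal C=\mathfrak a^-$ and $e_{\mathcal C}=0$.*

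For $Sp_4$ and split $G_2$, with $P$ minimal, every $\chi$ is a multiple of a root. So there the formula holds on the whole chamber.

**Corollary B.** *Assume (2) and $\dim A=1$, and identify $\mathfrak a^-$ with $(0,\infty)$. The Laplace transform of $\sum c_\gamma\delta_{\log a_\gamma}$ extends meromorphically to $\mathbb C$, with simple poles and residues in $d^{-1}\mathbb Z$.*

This transform is the logarithmic derivative of the Selberg zeta function, so the $d$-th power of that function is meromorphic. This includes $SL_3(\mathbb Z)$.

**Theorem C.** *Let $n\ge3$, let $\Gamma\subset SL_n(\mathbb Z)$ be a congruence subgroup, let $P$ be minimal, and let $\tau,\omega$ be trivial. Write $\mathfrak a^-=\{y_1<\dots<y_n,\ \sum y_i=0\}$. There is $\mu$ with $m_{\mathcal C}(\mu)>0$ on the cells where $y_{n-1}>0$, and $m_{\mathcal C}(\mu)=0$ on those where $y_{n-1}<0$.*

*Hence no absolutely convergent formula (1) with integer coefficients holds on $\mathfrak a^-$. Deitmar's conjecture, whose spectral side is an unordered sum, is therefore false.*

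We do not prove that $d=1$, and we do not determine the distribution on the walls between cells.

The use of a virtual character to remove parabolic terms from the geometric side is due to Deitmar and Hoffmann [DH]. That residues of intertwining operators should supply the correction was proposed in [D2]. Our main observation is that multiplication by $\eta$ also simplifies the spectral side: each multiplication lowers the rank of the archimedean weighted characters. We use Arthur's $(G,M)$-families, Jantzen filtrations, and the tensoring of intertwining operators as in [VW].

## 2. Weighted traces

The letters $L$ and $Q,R$ denote rational Levi and parabolic subgroups containing a fixed minimal Levi subgroup. Identify the Euclidean space $\mathfrak a_L$ with its dual, and scale its roots to unit length. On an imaginary subspace of dimension $m$ we use $(2\pi)^{-m}$ times Euclidean measure.

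Given $R\supset L$, let $U\subset\mathfrak a_L$ be the span of the roots in the Levi component of $R$. The parabolics $Q\subset R$ with Levi component $L$ are the chambers of $U$. Let $\theta_Q(z)$ be the product of the $\langle z,\alpha\rangle$ over the simple roots of the chamber, divided by the volume these roots span.

A **system** on $U$ consists of finite-dimensional spaces $E_Q$ and generically invertible meromorphic maps $S_{Q'|Q}(\lambda):E_Q\to E_{Q'}$ such that:

- $S_{Q''|Q'}S_{Q'|Q}=S_{Q''|Q}$;
- if $Q,Q'$ are adjacent along $\alpha$, the *wall map* $S_{Q'|Q}$ depends only on $\langle\lambda,\alpha\rangle$.

The poles of the wall maps are its *singular hyperplanes*. We also allow entire endomorphisms $b_Q(\lambda)$ of $E_Q$, $\lambda\in\mathfrak a_{L,\mathbb C}$, intertwined by the $S_{Q'|Q}$. By default $b=1$. Following Arthur, define the **weighted trace** $W$ by
$$\mathcal S(\lambda)=\lim_{z\to0}\sum_Q\frac{S_{Q|Q_0}(\lambda)^{-1}S_{Q|Q_0}(\lambda+z)}{\theta_Q(z)},\qquad W(\lambda)=\operatorname{tr}\big(\mathcal S(\lambda)b_{Q_0}(\lambda)\big).\tag{3}$$
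The sum is holomorphic at $z=0$, because the poles of adjacent chambers cancel [A1, §17]. So multiplying it on the right by a holomorphic matrix equal to $1$ at $z=0$ does not change the limit. In particular, $W$ is independent of $Q_0$.

Arthur's splitting formula [A3, §7] for a tensor product reads
$$W(E\otimes E')\,d(\lambda|_U)=\sum_{U=U_1\oplus U_2}W(E|_{R_1})\,W(E'|_{R_2})\,d(\lambda|_{U_1})\,d(\lambda|_{U_2}).\tag{4}$$
The $U_i$ run over subspaces spanned by roots. The $R_i\subset R$ are corresponding parabolics, chosen independently of the systems. Arthur's constants are exactly the Jacobians absorbed in the measures.

### Residues

Fix a hyperplane $s:=\langle\lambda,\alpha\rangle-s_0=0$. Each chamber $Q$ of $U\cap\alpha^\perp$ is the common wall of two chambers $Q^\pm$ of $U$, with $\alpha$ positive for $Q^+$. Let $A_Q(s):E_{Q^+}\to E_{Q^-}$ be the wall map. Give $E_{Q^+}$ the Jantzen filtration
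$$E^k=\{v(0):v(s)\text{ holomorphic},\ A_Q(s)v(s)=O(s^k)\},\qquad k\in\mathbb Z.$$

At a generic point of the hyperplane, the maps between chambers on the same side of $\alpha^\perp$ are holomorphic and invertible. These maps, and $b$, intertwine the $A_Q$, so they preserve the filtrations. This gives systems $\operatorname{gr}^kE$ on $U\cap\alpha^\perp$. Indeed, each new wall map comes from old ones whose roots lie in a plane containing $\alpha$, so on $s=0$ it depends on one variable.

**Lemma 1.** *At a generic point of $s=0$, the function $W(E)$ has at most a simple pole, with residue $-\sum_k k\,W(\operatorname{gr}^kE)$.*

*Proof.* Take the base point $Q_0^+$, and put $A=A_{Q_0}$, $b^\pm=b_{Q_0^\pm}$, $t=\langle z,\alpha\rangle$. Form the sum in (3) over one side of $\alpha^\perp$ only, with base point $Q_0^\pm$. It equals $h^\pm(z)/t$, where $h^\pm$ is jointly holomorphic in $(\lambda,z)$.

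Moreover $h^\pm(0)=\pm\mathcal S^\pm$, where $\mathcal S^\pm$ is the operator (3) for the maps $S_{Q^\pm|Q_0^\pm}$ and $z\in\alpha^\perp$. The operators $C^\pm=b^\pm\mathcal S^\pm$ are holomorphic and satisfy $C^-A=AC^+$.

Since $Ab^+=b^-A$, the function $W$ is the value at $z=0$ of
$$\frac{\operatorname{tr}(h^+b^+)+\operatorname{tr}(h^-b^-)}t+\operatorname{tr}\Big(h^-\,\frac{A(s+t)A(s)^{-1}-1}t\,b^-\Big).$$
The total and the second term are regular along $t=0$ for $s\neq0$. Hence the first term is jointly holomorphic, and $W+\operatorname{tr}(A'A^{-1}C^-)$ is holomorphic.

Write $A=A_1s^{\mathbf k}A_2$ in Smith form, with $A_i$ holomorphic and invertible and $\mathbf k$ an integer diagonal matrix. Then
$$\operatorname{tr}(A'A^{-1}C^-)=\operatorname{tr}(A_1'A_1^{-1}C^-)+\operatorname{tr}(A_2^{-1}A_2'C^+)+s^{-1}\operatorname{tr}(\mathbf kA_2C^+A_2^{-1}).$$
The residue of this is $\sum_k k\operatorname{tr}(C^+|\operatorname{gr}^kE)$. ∎

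### Growth

Call a system *rational* if its entries are rational in $\lambda$. Call it *periodic* if they are rational in the functions $e^{\langle\lambda,X\rangle}$, where $X$ runs over a lattice in $U$ containing a nonzero multiple of every root in $U$.

**Lemma 2.** *Let $E$ be periodic, with $b=1$. Let $\xi$ lie in the dual lattice and be orthogonal to no root in $U$. Then $W(\lambda+t\xi)$ is bounded as $t\to+\infty$, uniformly for bounded $\operatorname{Re}\lambda$.*

*Proof.* Put $m=\dim U$, $S_Q=S_{Q|Q_0}$, and $a_Q(z)=S_Q^{-1}\partial_zS_Q$, where $\partial_z$ differentiates $\lambda$ in the direction $z$. Then (compare [FLM])
$$W=\frac1{m!}\sum_Q\frac{\operatorname{tr}a_Q(z)^m}{\theta_Q(z)}.\tag{5}$$
Indeed, $S_Q^{-1}\partial_z^mS_Q-a_Q(z)^m$ is a sum of polynomials in $z$, independent of $Q$, times products of fewer than $m$ factors. Each factor is $a_Q(z)$ or a coordinate derivative of it. Such products agree on the common wall of adjacent chambers. Their sums against $1/\theta_Q$ are thus holomorphic and homogeneous of negative degree, hence zero.

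Let $\Pi\subset U$ be a polytope whose normal fan is the chamber decomposition. If another such polytope has vertices $y_Q$, its volume is $\frac1{m!}\sum\langle z,y_Q\rangle^m/\theta_Q(z)$ [A1, §17]. By Stokes' theorem, this is the signed volume of any piecewise linear map from $\Pi$ sending each face into the affine span of the corresponding face.

Polarizing this polynomial identity gives the following form of (5). Triangulate $\Pi$. To each vertex $x$ of the triangulation attach a matrix $a_x(z)$, linear in $z$, such that
$$a_x(z)=a_Q(z)\quad\text{if $z$ is orthogonal to a face containing $x$ and the vertex $Q$.}\tag{6}$$
Then $W$ is a linear combination, with constant coefficients, of traces of products of matrices $a_x(z)-a_{x'}(z)$. In each product all the vertices belong to one simplex.

Let $\mathbb F$ be the field of rational functions in the exponentials. Give it the discrete absolute value with $|\sum c_Xe^{\langle\lambda,X\rangle}|=\max_{c_X\ne0}e^{\langle\xi,X\rangle}$. On $E_{Q_0}\otimes\mathbb F$ let $\|v\|_Q$ be the sup norm of $S_Qv$. The operator $\partial_z+a_Q(z)=S_Q^{-1}\circ\partial_z\circ S_Q$ does not increase this norm.

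Choose a continuous partition of unity $(u_Q)$ on $\Pi$ such that $u_Q$ vanishes on the faces not containing $Q$. Put $\|v\|_x=\max_Qu_Q(x)\|v\|_Q$. For $z$ orthogonal to the smallest face containing $x$, define $a_x(z)$ by (6). On a complementary space of $z$'s, let $\partial_z+a_x(z)$ be coordinatewise differentiation in an orthogonal basis for $\|\cdot\|_x$. Then every $\partial_z+a_x(z)$ preserves all balls of $\|\cdot\|_x$.

A ball of generic radius for $\|\cdot\|_x$ is also a ball for all nearby $x'$. So, for a fine triangulation, the operators at the vertices of each simplex preserve a common lattice over the valuation ring. Hence $|W|\le1$ in $\mathbb F$.

Finally, the denominator of $W$ is a product of binomials $e^{\langle\lambda,X\rangle}-c$ with $\langle\xi,X\rangle\ne0$. For large $t$ it is comparable to a single exponential, and the lemma follows. ∎

### Fourier transforms

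Let $V$ be spanned by roots. Its *cells* are the components of the complement of its hyperplanes spanned by roots. For a line, these are the two half-lines.

Call a tempered measure $c$ on $iV$ **resonant of height $H$** if on each cell, as distributions,
$$\int e^{\langle\lambda,X\rangle}dc(\lambda)=\sum_\nu n(\nu)e^{\langle\nu,X\rangle},\qquad n(\nu)\in\mathbb Z,$$
where all occurring $\nu$ satisfy $\operatorname{Re}\langle\nu,X\rangle\le0$ on the cell, and $\sum_{|\nu|\le t}|n(\nu)|\ll(H+t)^{O(1)}$. Here $H\ge2$. In all bounds called *polynomial*, the constants depend only on the fixed data of Theorem A.

Resonance is preserved by products on direct sums. It is also preserved by transport along a projection $\mathfrak a_L\to\mathfrak a_{L'}$ that is injective on $V$.

**Lemma 3.** *Suppose that $iU$ meets no singular hyperplane and $b=1$. Then $W\,d\lambda$ is resonant of height $H$ in each of these cases.*

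*(a) $\dim U=1$ and the wall map is a scalar function $g$ of finite order. The measure $(g'/g)\,ds$ is tempered on $i\mathbb R$, and $g$ has $O((H+t)^{O(1)})$ zeros and poles in $|s|\le t$. On the positive half-line, the coefficients are then $n(\nu)=-\operatorname{ord}_\nu g$ for $\operatorname{Re}\nu<0$.*

*(b) The system is rational, or periodic for a fixed lattice, with dimension and degrees polynomial in $H$.*

*If $U\ne0$, all exponents lie on singular hyperplanes.*

*Proof.* (a) Here $W=-g'/g$. By Hadamard factorization, for large $j$,
$$(g'/g)^{(j)}(s)=(-1)^jj!\sum_\nu\operatorname{ord}_\nu(g)(s-\nu)^{-j-1}.$$
The transform of $j!(s-\nu)^{-j-1}$ is $\operatorname{sgn}(X)X^je^{\nu X}$ on the half-line where this decays, and zero on the other. These transforms can be summed as tempered distributions. Now divide by $X^j$.

(b) Induct on $\dim U$. In dimension zero, $W=\dim E$. Let $\psi$ be a test function on a cell $\mathcal D$. In $\int W\hat\psi\,d\lambda$, move the real part of the contour to infinity along a generic path whose direction is negative on $\overline{\mathcal D}\setminus\{0\}$. In the periodic case, let the final direction be as in Lemma 2.

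The remaining integral tends to zero: $\hat\psi$ decays exponentially along the path, while $W$ grows at most polynomially. By Lemma 1, each crossed hyperplane contributes an integer combination of integrals for the systems $\operatorname{gr}^kE$. The projection of $\mathcal D$ to $\alpha^\perp$ lies in one cell, so induction applies.

The indices $k$, the new degrees, and the number of singular hyperplanes meeting a ball of radius $t$ are polynomial in $H+t$. All real displacements lie in the pointed cone of functionals that are nonpositive on $\mathcal D$. This gives both required bounds. ∎

## 3. Lowering the archimedean rank

Let $\sigma$ be an irreducible admissible representation of $L(\mathbb R)$ with infinitesimal character $\Lambda_\sigma$. Let $I_Q(\sigma_\lambda)$ denote normalized induction, and $J_{Q'|Q}(\sigma_\lambda)$ the unnormalized intertwining operators. A function is of *gamma type* if it is an exponential times boundedly many factors $\Gamma(as+b)^{\pm1}$, with $a$ in a fixed finite subset of $\mathbb R^\times$.

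We use the following standard facts ([W, Chapter 10], [A4], [SV]).

**(R1)** The operators $J$ are functorial in $\sigma$, compatible with induction in stages, and multiplicative along minimal galleries. For adjacent chambers, $J_{Q|Q'}J_{Q'|Q}$ is a scalar of gamma type.

**(R2)** For adjacent chambers, $J^{\pm1}$ has boundedly many poles, of bounded order, in each vertical strip of width one, counting all $K$-types together. On each $K$-type it grows polynomially in vertical strips away from the poles. These poles, and the zeros and poles of the scalar in (R1), satisfy
$$\langle\Lambda_\sigma+\lambda,\beta\rangle\in\mathbb R\quad\text{for some absolute root $\beta$ outside }L.\tag{7}$$
These assertions reduce to real rank one by embedding $\sigma$ in a principal series.

**(R3)** For very general $\lambda$, the representation $I_Q(\sigma_\lambda)$ is irreducible, and it is not isomorphic to $I_Q(\sigma'_\lambda)$ if $\sigma'\not\cong\sigma$. For the second assertion, use analyticity of characters and compare Langlands data at very dominant $\lambda$.

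**(R4)** The lengths of $I_Q(\sigma)$ and of $\sigma\otimes F$, for fixed finite-dimensional $F$, are polynomial in $2+|\Lambda_\sigma|$. So are the coefficients in Harish-Chandra's local formula for the numerator of an irreducible character. Indeed, each constituent has a $K$-type of norm $O(1+|\Lambda_\sigma|)$, which bounds the lengths. Standard characters have bounded coefficients, and are related to irreducible ones by a unitriangular multiplicity matrix of bounded size.

In this section $f\in C_c^\infty(G)$ is $K$-finite. Let $J(\sigma)$ be the system with $S_{Q|Q_0}=J_{Q|Q_0}(\sigma_\lambda)$ and $b_Q=I_Q(\sigma_\lambda,f)$, restricted to finitely many $K$-types including those of $f$. Write $W_R(\sigma,\lambda,f)$ for its weighted trace. By (R1), its restriction to a smaller $R$ is a system of the same kind, based at the chamber nearest $Q_0$.

**Lemma 4.** *Let $F$ be a finite-dimensional representation of $G$. There are irreducible representations $\sigma_j$ and rational systems $e_j$, independent of $f$, such that*
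$$W_R(\sigma,\lambda,\operatorname{tr}F\cdot f)=\sum_jW(e_j\otimes J(\sigma_j)),\qquad \sum_j\dim(e_j)[\sigma_j]=[\sigma\otimes F].$$
*Their number, dimensions and degrees are polynomial in $2+|\Lambda_\sigma|$. Their singular hyperplanes satisfy (7).*

*Proof.* The left side is the weighted trace of $S\otimes1$ on $I_Q(\sigma_\lambda)\otimes F$, with $b$ the action of $f$.

*Step 1: passage to diagonal blocks.* Decompose $F=\bigoplus F_\kappa$ under the split centre of $L$. In the compact picture,
$$I_Q(\sigma_\lambda)\otimes F=I_Q(\sigma_\lambda\otimes F|_Q)$$
is block triangular, with diagonal blocks $I_Q(\sigma_\lambda\otimes F_\kappa)$. The underlying spaces and the order of the blocks do not depend on $\lambda$.

By Kostant's theorem, a constant shift $\Omega$ of the Casimir satisfies a polynomial equation of bounded degree on block $\kappa$. Its roots are $\langle\Lambda_\sigma+\lambda+\nu,\Lambda_\sigma+\lambda+\nu\rangle$, for weights $\nu$ of $F_\kappa$. These separate the blocks for generic $\lambda$. The spectral projectors $p_\kappa$ therefore give a unique block unipotent $G$-isomorphism
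$$\Phi_Q(\lambda):\bigoplus_\kappa I_Q(\sigma_\lambda\otimes F_\kappa)\longrightarrow I_Q(\sigma_\lambda)\otimes F.$$

The operators $\tilde S_Q=\Phi_Q^{-1}(S_{Q|Q_0}\otimes1)\Phi_{Q_0}$ and $\tilde b=\Phi_{Q_0}^{-1}b\,\Phi_{Q_0}$ are block diagonal. Multiply the sum in (3) on the right by $\Phi_{Q_0}(\lambda+z)\Phi_{Q_0}(\lambda)^{-1}$. The numerator for $Q$ in the weighted trace becomes
$$\operatorname{tr}\big(\tilde S_Q(\lambda)^{-1}\,[\Phi_Q(\lambda)^{-1}\Phi_Q(\lambda+z)]\,\tilde S_Q(\lambda+z)\,\tilde b\big).$$
The bracket is block unipotent, so it can be deleted. Thus we may use the system $\tilde S$.

*Step 2: the wall maps.* We claim that, for adjacent chambers, block $\kappa$ of $\Phi_{Q'}^{-1}(J_{Q'|Q}\otimes1)\Phi_Q$ equals
$$I(e(s))\,J_{Q'|Q}(\sigma_\lambda\otimes F_\kappa),\qquad e(s)\in\operatorname{End}_{L(\mathbb R)}(\sigma\otimes F_\kappa),\quad s=\langle\lambda,\alpha\rangle,\tag{8}$$
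with $e$ rational of bounded degree.

Let $L_\alpha$ be the Levi subgroup of the wall. All three maps preserve the filtration by weights of its split centre. Their graded maps are induced from the corresponding maps for $L_\alpha$; for $\Phi$ this follows from uniqueness. Since the composite is block diagonal, we may work in $L_\alpha$, where $Q'=\bar Q$.

Let $\bar N_Q$ be the unipotent radical of $\bar Q$. Apply our block to a smooth section $\phi$ compactly supported in the open Bruhat cell, and evaluate at $1$. By equivariance, the result is $e(s)\int_{\bar N_Q}\phi$ for some $L$-endomorphism $e(s)$.

The difference between our block and (8) is thus an intertwiner whose value at $1$ vanishes on all such $\phi$. If it were nonzero, it would induce a nonzero intertwiner with the same vanishing property between the representations induced from two composition factors. For very general $\lambda$, (R3) makes that intertwiner a nonzero multiple of $J$, which lacks the vanishing property. This proves (8).

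Explicitly, $e(s)\int\phi$ is the $F_\kappa$-component of
$$\int_{\bar N_Q}F(\bar n)^{-1}(p_\kappa\phi)(\bar n)\,d\bar n.$$
The projector $p_\kappa$ is a polynomial in $\Omega$ with rational coefficients, all of bounded degree. On the open cell, $\Omega$ is a differential operator of degree at most two in $\lambda$. So $e$ is rational of bounded degree. Cramer's rule and (R4) give a polynomial bound for the degree of $e^{-1}$.

If (7) fails, the stabilizer of $\operatorname{Im}(\Lambda_\sigma+\lambda)$ lies in the Weyl group of $L$. Different blocks then share no infinitesimal character, so $\Phi^{\pm1}$ is holomorphic. By (R2), so is $e^{\pm1}$.

*Step 3.* The maps $I(e)$ commute with $J$, and $e$ preserves the socle filtration of $\sigma\otimes F_\kappa$. Take the $e_j$ to be the induced systems on the multiplicity spaces of its graded pieces. ∎

A **term of rank $m$** is a functional
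$$T(f)=\iint W_R(\sigma,\lambda,f)\,dc(\lambda|_V)\,d(\lambda|_U),\qquad\lambda\in i\mathfrak a_L.\tag{9}$$
Here $\mathfrak a_L=U\oplus V$, $\dim U=m$, $V$ is spanned by roots, $c$ is resonant, and the contour avoids the singularities of $J(\sigma)$. Its height bounds both $|\Lambda_\sigma|$ and the height of $c$.

We may shift the contour in directions in $V^\perp$ without affecting $c$, and absorb the shift into $\sigma$. Since $V^\perp$ projects isomorphically onto $U$, a small generic shift avoids any further singular hyperplanes in $U$.

**Proposition 5.** *If $T$ has rank $m>0$, then $T(\eta f)=\sum_jn_jT_j(f)$, with integers $n_j$ and terms $T_j$ of rank less than $m$, all independent of $f$. The new heights and $\sum|n_j|$ are polynomial in the old height.*

*Proof.* Make a small generic shift and apply Lemma 4, formula (4) and Lemma 3. Modulo terms of smaller rank, $T(\eta f)$ is (9) with $\sigma$ replaced by the virtual representation $\sigma\otimes\eta$.

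Since $V\ne\mathfrak a_L$ is spanned by roots, it lies in $\ker\chi$, where $\chi=\chi_{R'}$ for some maximal $R'\supset L$. By the definition of $\eta$,
$$\eta|_L=(1-e^\chi)\eta'$$
for a virtual character $\eta'$ of $L$. What remains is therefore the difference of two integrals of $W_R(\sigma\otimes\eta',\lambda,f)$, over contours differing by $\chi\in V^\perp$.

Move one contour to the other along a bounded generic path in $V^\perp$. This is permitted by (R2) and the Paley–Wiener decay of $I(\sigma_\lambda,f)$. By Lemma 1, the difference is an integer combination of integrals for graded systems on hyperplanes.

These graded systems are induced from the Jantzen quotients of representations of $L_\alpha$. By (R1), their transition maps are the operators $J$ for those quotients, times gamma-type scalars attached to the walls. Pass to composition factors and split off the scalars by (4). A scalar system splits further into rank one factors [A2, §7], to which Lemma 3(a) applies.

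We obtain terms of rank less than $m$ for $L_\alpha$, with $c$ transported to the projection of $V$. The bounds follow from (R2), (R4) and Lemma 4. ∎

## 4. Proof of Theorem A

### Test functions

Let $\|\tau\|\ge2$ bound the total absolute multiplicity and the highest weights of the constituents of $\tau$. Below, $w$ runs over the identifications of complex Cartan subalgebras induced by $\mathbf G(\mathbb C)$.

**Lemma 6.** *For $\varphi\in C_c^\infty(\mathfrak a^-)$ and any $\tau$, there is $f_{\varphi,\tau}\in C_c^\infty(G)$ with these properties.*

*(a) Its semisimple orbital integrals vanish off the conjugates of $\exp(\mathfrak a^-)B$. At $ab$, with the Euler–Poincaré measure on $M_b$, the value is $\varphi(\log a)\operatorname{tr}\tau(b)/\det(1-ab|\mathfrak n)$.*

*(b) For $\pi$ of finite length, $\operatorname{tr}\pi(f_{\varphi,\tau})=\sum_\mu m_\mu(\pi,\tau)\hat\varphi(\mu)$.*

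*(c) If $\pi$ is irreducible and $m_\mu(\pi,\tau)\ne0$, then $\mu+\rho_P=w\Lambda_\pi|_{\mathfrak a}$ and $w\Lambda_\pi|_{\mathfrak b}\in\Xi_\tau$ for some $w$. Here $\Xi_\tau$ is a finite set whose elements have norm polynomial in $\|\tau\|$. Also, $|m_\mu(\pi,\tau)|$ is polynomial in $|\Lambda_\pi|+\|\tau\|$.*

*(d) If moreover the matrix coefficients of $\pi$ are $O(\|g\|^C)$, then $\operatorname{Re}\mu(Y)\le C'|Y|$ on $\mathfrak a^-$, where $C'$ depends only on $C$ and $G$.*

*Proof.* We follow [D1, §4.3]. Let $D$ be the de Rham operator on $M/K_M$ twisted by $\tau$; no orientation is needed. Let $f_\tau$ be the supertrace of the kernel of $\psi(\epsilon D)$, where $\psi$ is even, of Paley–Wiener type, and $\psi(0)=1$. By the McKean–Singer argument,
$$\operatorname{tr}\sigma(f_\tau)=\sum_p(-1)^p\dim(\sigma\otimes\wedge^p\mathfrak p_M\otimes\tau)^{K_M}.$$

These traces determine the semisimple orbital integrals, which are therefore independent of $\epsilon$. As $\epsilon\to0$, the support shrinks to $K_M$. The local equivariant index theorem [BGV, Chapter 6] gives, at $b\in K_M$, the Euler form of the fixed set times $\operatorname{tr}\tau(b)$. That form vanishes unless $b$ is conjugate into $B$.

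Take $\epsilon$ small and a $K_M$-invariant $u\in C_c^\infty(N)$ of integral one. As in [D1], put
$$f_{\varphi,\tau}\big(kn\,am\,(kn)^{-1}\big)=\frac{u(n)\varphi(\log a)f_\tau(m)}{\det(1-am|\mathfrak n)}$$
near the indicated support, and extend by zero. This gives (a). Weyl integration and the Hecht–Schmid character formula [HS] give (b).

For (c), integrate the character numerator $\sum_w c_we^{w\Lambda_\pi}$ over each component of $B$, against $\operatorname{tr}\tau$ times the conjugate Weyl denominator, and use (R4). For (d), every exponent of $H_q(\mathfrak n,\pi_K)$ is the restriction of a leading exponent of the matrix coefficients, plus a sum of roots of $\mathfrak n$ [HS]. ∎

We may multiply $f_{\varphi,\tau}$ by class functions of $MA$, on its support. Multiplication by $a^\xi\operatorname{tr}F(m)$ produces a function with properties (a) and (b) for $(e^\xi\varphi,\tau\otimes F)$.

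Fix $\varphi\in C_c^\infty(\mathcal C)$. For small $\epsilon$, the function $\eta_1$ has no zero on the support. Put
$$f'=\eta_1^{-\ell}f_{\varphi,\tau'},\qquad f=\eta^\ell f'.$$
By (2), $f$ has properties (a) and (b) for $(\varphi,\tau)$.

### The geometric side

By inducing and decomposing $\omega$, we may assume $K_f=\mathbf K_f$ and $\omega=\bigotimes\omega_p$. Apply Arthur's trace formula [A1] to $f\otimes(\operatorname{tr}\omega\cdot1_{K_f})$, with $\operatorname{vol}K_f=1$.

Let $Q$ be a proper rational parabolic, contained in a maximal one $R$. Its kernel on the diagonal is built from values of the test function at $x^{-1}\gamma nx$, with $\gamma$ rational in the Levi component and $n$ in the adelic unipotent radical.

If the finite part of such a value is nonzero, the positive rational number $e^{\chi_R}(\gamma)$ is a unit at every prime. So it equals $1$, and $\eta(\gamma n_\infty)=0$. Thus all proper parabolic kernels vanish on the diagonal.

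Likewise, an element $\gamma\in\Gamma$ with $\eta(\gamma)\ne0$ lies in no proper rational parabolic. It is therefore semisimple, with anisotropic centralizer.

The same reasoning applies to a smooth majorant $|\eta|^2f''$ of $|f|$, with $\omega$ trivial. Arthur's convergence theorem then justifies unfolding the kernel. By Lemma 6(a), the geometric side is the left side of (1).

### The spectral side

By [A2, Theorem 8.2] and [FLM], the spectral side is an absolutely convergent sum
$$\sum_{L,\pi}a(\pi)J_\pi(f),\qquad J_\pi(f)=\int_{i\mathfrak a_L}W_\pi(\lambda,f)\,d\lambda,\tag{10}$$
and each $J_\pi$ is a distribution on $G$. Here $\pi$ runs over the irreducible summands of representations of $L(\mathbb A)$ induced from discrete automorphic representations $\pi_1$ of Levi subgroups $L_1\subset L$. The datum $(L_1,\pi_1)$ is part of the index, and $W_\pi$ is the weighted trace of the global intertwining operators. With $W_0$ the rational Weyl group,
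$$a(\pi)=\frac{|W_0^{L_1}|}{|W_0|}\sum_{v}\frac{\operatorname{tr}\big(M(v)\mid\text{multiplicity space of }\pi\big)}{|\det(v-1\mid\mathfrak a_{L_1}/\mathfrak a_L)|}.$$
The sum is over Weyl elements that fix $\pi_1$ and have fixed space $\mathfrak a_L$.

The operators $M(v)$ represent a finite group. For $j$ prime to its order, $v\mapsto v^j$ permutes the summation set and preserves the determinants. So $a(\pi)$ is Galois invariant. Since the traces are algebraic integers, $a(\pi)\in d^{-1}\mathbb Z$ with $d=d(\mathbf G)$.

The global operators are products of scalar factors $n_\alpha$ and normalized local operators [A2, A4]. All of these are regular and unitary on the imaginary axis. Put $H_\pi=2+|\Lambda_{\pi_\infty}|$. At our fixed level the following facts are known.

- The sum of $|a(\pi)|$ over the contributing $\pi$ with $H_\pi\le t$ is polynomial in $t$. This follows from the trace class theorem [M1] and (R4).
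- The $n_\alpha$ have finite order, tempered logarithmic derivative, and $O((H_\pi+t)^{O(1)})$ zeros and poles in $|s|\le t$ [M2, §§4–5].
- Outside a fixed finite set of primes, the normalized operators are trivial on the relevant vectors. At the remaining primes they form periodic systems on $(I(\pi_p)\otimes\omega_p)^{K_p}$, of bounded dimension and degree [M2, FLM].
- At infinity they are $J$ times gamma-type scalars, whose zeros and poles satisfy (7) [A4, §3].

For $K$-finite test functions, split off the global scalars and the finite places by (4). Then make a small shift in $V^\perp$ and split off the archimedean scalars. By Lemma 3, $J_\pi$ is an integer combination of terms (9). Repeated use of Proposition 5 gives
$$J_\pi(\eta^\ell f')=\sum_jn_jT_j(\eta^{\ell_j}f'),\qquad0\le\ell_j\le\ell,\tag{11}$$
with every $T_j$ of rank zero. The heights and $\sum|n_j|$ are polynomial in $H_\pi$. Both sides of (11) are distributions, so it holds for all $f'\in C_c^\infty(G)$.

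Each $\sigma$ occurring in (11) arises from the unitary representation $\pi_\infty$ by boundedly many operations. These are induction, passage to subquotients, tensoring with fixed finite-dimensional representations, and twists with bounded real part. Hence, for imaginary $\lambda$, the matrix coefficients of $I(\sigma_\lambda)$ are $O(\|g\|^C)$ with a uniform exponent $C$. Also,
$$\Lambda_\sigma\in\Lambda_{\pi_\infty}+\mathfrak a_{L,\mathbb C}+O(1),\qquad \Lambda_{\pi_\infty}\perp\mathfrak a_{L},\tag{12}$$
where $L$ is the initial Levi subgroup in (10).

### Evaluating the rank zero terms

Every $\chi\in\mathcal X\setminus\mathcal X_0$ has constant sign on $\mathcal C$. Geometric series give
$$\eta_0^{\ell_j}\eta_1^{\ell_j-\ell}=\sum_\xi a^\xi\kappa_\xi(m).$$
Here $\xi$ lies in the monoid generated by those $\pm\chi|_{\mathfrak a}$ that are negative on $\mathcal C$. Each $\kappa_\xi$ is a virtual character of $M$, with $\|\kappa_\xi\|$ polynomial in $2+|\xi|$. For small $\epsilon$ the series converges with all derivatives on our support. So it suffices to evaluate a rank zero term on $f_{e^\xi\varphi,\tau''}$, where $\tau''=\tau'\otimes\kappa_\xi$.

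Let $(L',\sigma,c)$ be the data of that term. For each imaginary $\lambda$, Lemma 6 gives integers $k_w$ such that, for all $\psi$,
$$\operatorname{tr}I(\sigma_\lambda,f_{\psi,\tau''})=\sum_wk_w\,\hat\psi\big(w(\Lambda_\sigma+\lambda)|_{\mathfrak a}-\rho_P\big).\tag{13}$$
Choose them so that the conclusions of (c) and (d) hold whenever $k_w\ne0$.

There are only countably many vectors $(k_w)$, so one of them works on a non-null set of $\lambda$. By analyticity it works for all $\lambda$. Since $\Xi_{\tau''}$ is finite, $k_w\ne0$ then forces $w\lambda|_{\mathfrak b}=0$ for all $\lambda$.

For such $w$, the map $\lambda\mapsto w\lambda|_{\mathfrak a}$ is real and injective. Its transpose $\mathfrak a\to\mathfrak a_{L'}$ is thus surjective. The hyperplanes of $\mathfrak a_{L'}$ spanned by roots are the $\ker\chi_R$, so this transpose maps $\mathcal C$ into a single cell.

Integrate (13) against the resonant measure $c$. The result is an integer combination of values $\hat\varphi(\mu)$, where
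$$\mu=\xi+w(\Lambda_\sigma+\nu)|_{\mathfrak a}-\rho_P\tag{14}$$
and $\nu$ is an exponent of $c$.

### Convergence

By Lemma 6(d) and resonance, $\operatorname{Re}(\mu-\xi)(Y)\le C|Y|$ on $\mathcal C$. Since $\xi\le0$ there, the same bound holds for $\mu$.

Suppose $|\mu|\le t$, with $t\geq2$. Evaluating at a fixed point of $\mathcal C$ gives $|\xi|\ll t$. Then (14) and Lemma 6(c) bound $|\Lambda_\sigma+\nu|$ polynomially in $t$. By (12) the same is true of $H_\pi$, and hence of $|\Lambda_\sigma|$ and $|\nu|$.

So the total absolute coefficient of all $(\pi,j,\xi,w,\nu)$ with $|\mu|\le t$ is polynomial in $t$. Integration by parts gives $\hat\varphi(\mu)\ll_N(1+|\mu|)^{-N}$ for these $\mu$. The whole series thus converges absolutely.

Collect equal exponents. The terms with $L_1=\mathbf G$ give the discrete spectrum, and the others define $e_{\mathcal C}$.

### Uniqueness

Suppose $m$ has bounded denominator and $\sum m(\mu)\hat\varphi(\mu)=0$, absolutely, for all $\varphi\in C_c^\infty(\mathcal C)$. Given $\mu_0$, choose $\varphi$ with $\hat\varphi(\mu_0)=1$. Then $\hat\varphi(\mu)\to0$ along the support of $m$.

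For $\psi\in C_c^\infty(\mathcal C)$, the function
$$\sum_\mu \frac{m(\mu)\hat\psi(\mu)}{1-z\hat\varphi(\mu)}$$
is therefore meromorphic in $z$. Its Taylor coefficients vanish, since each $\psi*\varphi^{*j}$ is supported in the convex cone $\mathcal C$.

The residue at $z=1$ gives the finite relation $\sum_{\hat\varphi(\mu)=1}m(\mu)\hat\psi(\mu)=0$. Distinct exponentials are linearly independent, so $m(\mu_0)=0$. This proves Theorem A. ∎

## 5. Consequences

**Proof of Corollary B.** The characteristic polynomials of $\operatorname{Ad}\gamma$ are integral, so the numbers $\log a_\gamma$ are bounded away from zero. Choose a smooth $u$ that vanishes on a neighbourhood of $(-\infty,0]$ and equals $1$ on a half-line containing them all.

Theorem A shows that the distribution has exponential growth. For large $\operatorname{Re}s$, its Laplace transform is
$$\sum_\mu m_{\mathcal C}(\mu)\,\frac{\widehat{u'}(\mu-s)}{s-\mu}.$$
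This converges locally uniformly away from the $\mu$, and $\widehat{u'}(0)=1$. ∎

**Proof of Theorem C.** We now use ordinary coroots. Let $\Delta$ be the simple system for the ordering $(n-1,n,n-2,\dots,1)$ of the coordinates. The open cone spanned by $\Delta^\vee$ is defined by positivity of the proper partial sums in this order. It meets $\mathfrak a^-$ exactly where $y_{n-1}>0$.

Take a zero $\frac12+iu$ of $\zeta$ with $u>0$. Define $\nu_*$ by $\nu_*(\beta^\vee)=-\frac12+iu$ for $\beta\in\Delta$. Then every root $\beta$ satisfies
$$\nu_*(\beta^\vee)=\operatorname{ht}_\Delta(\beta)\,(-\tfrac12+iu).\tag{15}$$
So $\operatorname{Re}\nu_*$ and $\operatorname{Im}\nu_*$ are both regular. We determine which terms of the first splitting of (10) contribute to $\mu=\nu_*-\rho_P$.

*Terms of positive archimedean rank.* Their reduction involves an archimedean residue, or an archimedean factor on a nonzero subspace. So their exponents satisfy (7), by (R2) and Lemmas 3 and 4. Later steps add only real weights and vectors orthogonal to the root in (7). Thus $\operatorname{Im}(\mu+\rho_P)$ would be singular, and these terms do not contribute.

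The remaining terms can be evaluated directly on $f_{\varphi,1}$. Their exponents satisfy $\mu+\rho_P=w(\Lambda_{\pi_\infty}+\nu)$, with $\nu\in\mathfrak a_{L,\mathbb C}$.

*Terms in which $L$ is not the diagonal torus.* Unitarity makes $-\overline{\Lambda_{\pi_\infty}}$ conjugate to $\Lambda_{\pi_\infty}$ under the Weyl group of $L$. Regularity of the imaginary part then forces $\operatorname{Re}\Lambda_{\pi_\infty}=0$. So $\operatorname{Re}(\mu+\rho_P)$ would be singular, and these terms do not contribute.

*Terms for the torus with a $p$-adic factor on a nonzero subspace.* Only finitely many characters $\pi$ and primes $p$ occur. By Lemma 3 and (15), a contribution confines $u$ to a finite union of arithmetic progressions. By Selberg [S], $\zeta$ has $\gg T\log T$ distinct zeros on the critical line up to height $T$. We choose $u$ outside these progressions.

*Terms for the torus with only global scalar factors.* With Langlands' normalization,
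$$n_\beta(s)=\frac{L^*(s,\psi_\beta)}{\varepsilon(s,\psi_\beta)\,L^*(s+1,\psi_\beta)},$$
where $L^*$ is a completed Dirichlet $L$-function. In $\operatorname{Re}s<0$, this has no non-real zeros, and its poles are the zeros of $L^*(s+1,\psi_\beta)$. They lie in $-1<\operatorname{Re}s<0$, and by Lemma 3(a) they have positive coefficients.

The archimedean trace is $\sum_w\hat\varphi(w\lambda-\rho_P)$ if $\pi_\infty$ is trivial, and zero otherwise. Also $a(\pi)>0$. So all contributions to $\mu$ are nonnegative.

Each contribution requires a linear basis of roots whose coroots span a cone containing $\mathcal C$, with $-1<\operatorname{Re}\nu_*(\beta^\vee)<0$ for each $\beta$ in the basis. By (15), this basis must be $\Delta$. If its cone contains $\mathcal C$, the trivial character $\pi$ contributes positively.

Hence $m_{\mathcal C}(\mu)>0$ where $y_{n-1}>0$, and $m_{\mathcal C}(\mu)=0$ where $y_{n-1}<0$. Both kinds of cell exist for $n\ge3$. By uniqueness, a formula (1) with integer coefficients on all of $\mathfrak a^-$ would make all the $m_{\mathcal C}$ equal. This is a contradiction, however the local terms on the walls are defined. ∎
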